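\documentclass[reqno,10pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\Lie}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\Mr}{M_{\mathrm{reg}}}

\begin{document}

\title[Torsion-freeness of compact gradient Laplacian solitons]
{Torsion-freeness of compact gradient Laplacian solitons with finite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a gradient soliton of Bryant's Laplacian flow on a compact seven-manifold with finite fundamental group is torsion-free. More generally, this holds whenever the manifold and its double covers have vanishing first Betti number. No symmetry, curvature, or nondegeneracy assumption is made. For an arbitrary fundamental group, we show that the potential of a compact gradient soliton with nonzero torsion would have to be critical along a hypersurface.
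\end{abstract}

\maketitle

\section{Introduction}

A {\em $G_2$-structure} on $M^7$ is a three-form $\varphi$ which, in a suitable basis $\{e_i\}_{i=1}^7$ of each tangent space, takes the form
\begin{equation}\label{eq:phi}
\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\end{equation}
Declaring such bases orthonormal and positive defines a metric $g$, an orientation, and the four-form $\psi:=\ast\varphi$. The structure is {\em closed} if $\dd\varphi=0$. Its {\em torsion} is then the unique two-form $\tau$ such that
\begin{equation}\label{eq:torsion}
\dd\psi=\tau\wedge\varphi=-\ast\tau .
\end{equation}
The structure is {\em torsion-free} if $\tau=0$. This is equivalent to $\nabla\varphi=0$, and it implies that the holonomy of $g$ lies in $G_2$; see \cite{Bryant:06}.

A central problem in $G_2$ geometry is to decide when a closed structure can be deformed to a torsion-free one. For this purpose Bryant \cite{Bryant:06} introduced the {\em Laplacian flow}
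\begin{equation*}
\partial_t\varphi=\Delta_\varphi\varphi=\dd\tau,
\end{equation*}
whose analytic foundations are due to Bryant--Xu \cite{Bryant-Xu:11} and Lotay--Wei \cite{Lotay-Wei:17,Lotay-Wei:19}. Its self-similar solutions come from {\em Laplacian solitons}. These are triples $(M,\varphi,X)$, with $\varphi$ a closed $G_2$-structure and $X$ a vector field, such that
\begin{equation}\label{eq:soliton}
\dd\tau=\lambda\varphi+\Lie_X\varphi
\end{equation}
for a constant $\lambda$. The soliton is {\em expanding}, {\em steady}, or {\em shrinking} when $\lambda$ is positive, zero, or negative. If $X=\nabla f$, we speak of a {\em gradient Laplacian soliton} $(M,\varphi,f)$ with {\em potential} $f$.

Many complete noncompact solitons are known. They include the homogeneous examples of Lauret \cite{Lauret:17} and the gradient examples of Ball \cite{Ball:23}, Fowdar \cite{Fowdar:22}, Haskins--Nordstr\"om \cite{Haskins-Nordstrom:21}, and Haskins--Juneman--Nordstr\"om \cite{Haskins-Juneman-Nordstrom:25}. The general theory of complete gradient solitons has been developed by Haskins--Khan--Payne \cite{Haskins-Khan-Payne:22} and Li--Ma--Zheng \cite{Li-Ma-Zheng:26}.

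In the compact case, Lin \cite{Lin:13} proved that there are no shrinking solitons and that steady solitons are torsion-free. Lotay--Wei \cite{Lotay-Wei:17} excluded expanding solitons with $X=0$. Whether a compact expanding soliton exists has remained open, even among simply connected gradient solitons; see \cite{Haskins-Nordstrom:21,Li-Ma-Zheng:26} for background. On an expanding soliton the form $\varphi$ is exact. A compact example therefore has no continuous symmetries, by Podest\`a--Raffero \cite{Podesta-Raffero:19}, and it is not a quotient of a left-invariant structure by a lattice, by Fino--Mart\'in-Merch\'an--Raffero \cite{Fino-MartinMerchan-Raffero:23}.

The corresponding question for the Ricci flow was answered by Hamilton \cite{Hamilton:95} and Ivey \cite{Ivey:93}: a compact expanding gradient Ricci soliton is Einstein. In view of the result of Lotay--Wei, the analogous statement here is that compact expanding gradient solitons do not exist. We prove it under a topological hypothesis alone, by adapting the method with which Xie \cite{Xie:26} showed that almost-K\"ahler gradient shrinking Ricci solitons are K\"ahler.

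\begin{theorem}\label{thm:main}
Let $(M^7,\varphi,f)$ be a compact gradient Laplacian soliton. Suppose that $b_1(\widehat M)=0$ for every connected cover $\widehat M\to M$ of degree one or two. Then $\varphi$ is torsion-free, $\lambda=0$, and $f$ is constant.
\end{theorem}

The hypothesis holds, for instance, if $H^1(M;\mathbb Z_2)=0$ or if $\pi_1(M)$ is finite. The second case is the one relevant to full holonomy, since a torsion-free $G_2$-structure on a compact manifold has holonomy equal to $G_2$ exactly when the fundamental group is finite \cite[Proposition~10.2.2]{Joyce:00}. We thus obtain the following classification.

\begin{corollary}
On a compact seven-manifold with finite fundamental group, the gradient Laplacian solitons are precisely the torsion-free structures with holonomy $G_2$, equipped with a constant potential. In particular, no compact simply connected gradient Laplacian soliton is expanding.
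\end{corollary}

Next, Lemma~\ref{lem:transverse} below allows us to replace the gradient hypothesis by a pointwise algebraic condition.

\begin{corollary}\label{cor:transverse}
Let $(M^7,\varphi,X)$ be a compact Laplacian soliton, where $M$ satisfies the topological hypothesis of Theorem~\ref{thm:main}. If $\iota_X\tau=0$, then $\varphi$ is torsion-free.
\end{corollary}

Finally, the proof gives a restriction that holds for every fundamental group.

\begin{theorem}\label{thm:critical}
Let $(M^7,\varphi,f)$ be a compact gradient Laplacian soliton that is not torsion-free. Then the critical set of $f$ contains a six-dimensional submanifold at each point of which $\tau^3\neq0$.
\end{theorem}

Hence a compact gradient soliton is torsion-free if $\tau^3\equiv0$, or if the critical set of its potential has codimension at least two.

These results do not settle the existence problem for compact expanding solitons in full. Two cases remain open. The first is that of non-gradient solitons, for which we know no analogue of Perelman's theorem that compact Ricci solitons are gradient. The second is that of gradient solitons which both violate the hypothesis of Theorem~\ref{thm:main} and have the degenerate potential described in Theorem~\ref{thm:critical}.

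\vspace{0.05in}
\noindent\textbf{Organization of the paper and proof outline.}
Section~\ref{sec:pre} contains the algebraic and analytic background.
In Section~\ref{sec:coercive}, we use the primitive $\sigma=\tau-\iota_{\nabla f}\varphi$ of $\lambda\varphi$, and the vector field $W$ dual to $\sigma^3$, to derive two divergence identities. With the weight $e^{-2f}$ they contain the same indefinite quadratic term. Eliminating it leaves an identity that is coercive wherever $Wf\geq0$.
Section~\ref{sec:torsion} uses the transversality $\iota_{\nabla f}\tau=0$ to show that $W$ is parallel to $\nabla f$. It then shows that, on a compact expanding soliton, $\dv W<0$ at every regular point of $f$ where $Wf\leq0$.
In Section~\ref{sec:recurrence}, these two complementary signs force almost every backward trajectory of $W$ to cross the critical set of $f$ infinitely often. One such trajectory yields a homology class of infinite order on $M$ or on a double cover.

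\vspace{0.05in}
\noindent\textbf{Sources of the ideas.}
The plan of Section~\ref{sec:coercive} comes from \cite[\S3]{Xie:26}. There, Xie applies Stokes' theorem and an indefinite quadratic identity to the exact form $\Lie_{\nabla f}\omega$, and chooses an exponential weight for which a combination of two identities is coercive. The transversality of the torsion to $\nabla f$ is the next step in that paper as well. Differentiating the cube of a two-form is a device of Bryant \cite{Bryant:06}, who applied it to $\tau$; Podest\`a--Raffero \cite{Podesta-Raffero:19} applied it to $\iota_X\varphi$. The identity $\iota_{\nabla f}\tau=0$ is known \cite{Haskins-Nordstrom:21,Haskins-Khan-Payne:22}. The last step of Section~\ref{sec:recurrence} is a version of the classical Reeb graph argument.

\section{Preliminaries}\label{sec:pre}

We gather here the background needed for the proof. All manifolds carrying a $G_2$-structure are connected and have no boundary.

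\subsection{Notation and conventions}

We write $\dd\mu_g$ for the volume form and normalize the norm on forms by $\alpha\wedge\ast\alpha=|\alpha|^2\dd\mu_g$. The divergence of a vector field $U$ satisfies
\begin{equation*}
\dd(\iota_U\dd\mu_g)=(\dv U)\,\dd\mu_g .
\end{equation*}
A set is {\em null} if it has Riemannian measure zero. When $M$ is compact, $\Phi^U_t$ denotes the flow of $U$. A set $E$ is {\em backward invariant} under $U$ if $\Phi^U_{-t}(E)\subset E$ for all $t\geq0$.

The following standard consequence of Liouville's formula replaces the divergence theorem on backward invariant sets.

\begin{lemma}\label{lem:Liouville}
Let $M$ be compact, let $U$ be a smooth vector field, and let $w$ be a smooth positive function. If a Borel set $E$ is backward invariant under $U$ and $\dv(wU)<0$ on $E$, then $E$ is null.
\end{lemma}

\begin{proof}
Put $h:=w^{-1}\dv(wU)$, so that $\Lie_U(w\,\dd\mu_g)=hw\,\dd\mu_g$. Changing variables gives
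\begin{equation*}
\int_Ew\,\dd\mu_g\geq\int_{\Phi^U_{-1}(E)}w\,\dd\mu_g
=\int_E\exp\left(-\int_{-1}^0h\circ\Phi^U_s\,\dd s\right)w\,\dd\mu_g .
\end{equation*}
The exponential is greater than $1$ at every point of $E$, and the integrals are finite. Hence $E$ is null.
\end{proof}

\subsection{$G_2$ linear algebra}

Our reference for this subsection is \cite[\S2]{Bryant:06}. A basis in which \eqref{eq:phi} holds is called {\em adapted}. The group $G_2$ acts transitively on the unit sphere with stabilizer $SU(3)$, so any unit vector is the first vector of an adapted basis. In such a basis, set
\begin{equation*}
\omega:=e^{23}+e^{45}+e^{67},
\qquad
\Omega:=(e^2+ie^3)\wedge(e^4+ie^5)\wedge(e^6+ie^7).
\end{equation*}
Then $\omega\wedge\Omega=0$, $\omega^3=6e^{234567}$, and
\begin{equation}\label{eq:SU3}
\varphi=e^1\wedge\omega+\operatorname{Re}\Omega,
\qquad
\psi=\frac12\omega^2-e^1\wedge\operatorname{Im}\Omega .
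\end{equation}
The Lie algebra of $G_2$ corresponds to
\begin{equation*}
\Lambda^2_{14}:=\{\alpha\in\Lambda^2:\alpha\wedge\varphi=-\ast\alpha\}
=\{\alpha\in\Lambda^2:\alpha\wedge\psi=0\}.
\end{equation*}
By \eqref{eq:torsion}, the torsion takes values in $\Lambda^2_{14}$.

\begin{lemma}\label{lem:algebra}
For every vector $X$ and every $\alpha\in\Lambda^2_{14}$,
\begin{gather}
\iota_X\varphi\wedge\varphi=2X^\flat\wedge\psi,
\qquad
\iota_X\varphi\wedge\psi=3\,\iota_X\dd\mu_g,
\qquad
\alpha\wedge\iota_X\varphi\wedge\varphi=0,\label{eq:linear}\\
(\alpha-\iota_X\varphi)^2\wedge\varphi=\bigl(6|X|^2-|\alpha|^2\bigr)\dd\mu_g.\label{eq:quadratic}
\end{gather}
\end{lemma}

\begin{proof}
Choose an adapted basis with $X=|X|e_1$, so that $\iota_X\varphi=|X|\omega$. The first two identities follow from \eqref{eq:SU3}. The third follows from the first and $\alpha\wedge\psi=0$. Moreover,
\begin{equation*}
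(\iota_X\varphi)^2\wedge\varphi=|X|^2e^1\wedge\omega^3=6|X|^2\dd\mu_g,
\qquad
\alpha^2\wedge\varphi=-|\alpha|^2\dd\mu_g .
\end{equation*}
Expanding the square gives \eqref{eq:quadratic}.
\end{proof}

\begin{lemma}\label{lem:normal-form}
Let $\alpha\in\Lambda^2_{14}$, and let $\nu$ be a unit vector with $\iota_\nu\alpha=0$. Then there is an adapted basis with $e_1=\nu$ in which
\begin{equation*}
\alpha=\alpha_1e^{23}+\alpha_2e^{45}+\alpha_3e^{67},
\qquad
\alpha_1\leq\alpha_2\leq\alpha_3,
\qquad
\alpha_1+\alpha_2+\alpha_3=0.
\end{equation*}
\end{lemma}

\begin{proof}
Take any adapted basis with $e_1=\nu$, and view $\alpha$ as a form on $\nu^\perp\cong\mathbb C^3$. By \eqref{eq:SU3}, the equation $\alpha\wedge\psi=0$ splits into $\alpha\wedge\omega^2=0$ and $\alpha\wedge\operatorname{Im}\Omega=0$. The $(3,2)$-part of the second equation gives $\alpha^{0,2}=0$. Thus $\alpha$ is a real $(1,1)$-form, and the first equation says that its trace is zero. An element of $SU(3)$ diagonalizes it with the eigenvalues in the stated order.
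\end{proof}

\subsection{Some basic facts about Laplacian solitons}

The next lemma is known; see \cite{Lin:13,Lotay-Wei:17}. We give the short proof in order to fix the constants.

\begin{lemma}\label{lem:basic}
Every Laplacian soliton $(M^7,\varphi,X)$ satisfies
\begin{itemize}
\item[(i)] $3\dv X=|\tau|^2-7\lambda$,
\item[(ii)] $\dd X^\flat\wedge\psi=-X^\flat\wedge\ast\tau$.
\end{itemize}
If $M$ is compact, then $\lambda\geq0$, with equality if and only if $\tau=0$.
\end{lemma}

\begin{proof}
Since $\dd\varphi=0$, we have $\Lie_X\varphi=\dd(\iota_X\varphi)$. Differentiating $\tau\wedge\psi=0$ and the second identity in \eqref{eq:linear}, and using \eqref{eq:torsion} and the third identity in \eqref{eq:linear}, we find
\begin{equation*}
\dd\tau\wedge\psi=|\tau|^2\dd\mu_g,
\qquad
\dd(\iota_X\varphi)\wedge\psi=3(\dv X)\dd\mu_g .
\end{equation*}
As $\varphi\wedge\psi=7\dd\mu_g$, wedging \eqref{eq:soliton} with $\psi$ proves (i).

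Next, wedge \eqref{eq:soliton} with $\varphi$. Since $\dd\tau\wedge\varphi=\dd\dd\psi=0$ and $\varphi\wedge\varphi=0$, we obtain
\begin{equation*}
0=\dd(\iota_X\varphi\wedge\varphi)=2\,\dd(X^\flat\wedge\psi)
=2\bigl(\dd X^\flat\wedge\psi+X^\flat\wedge\ast\tau\bigr).
\end{equation*}
This is (ii). The last assertion follows by integrating (i).
\end{proof}

The two remaining results are used only in Section~\ref{sec:recurrence}.

\begin{lemma}[Lotay--Wei \cite{Lotay-Wei:19}]\label{lem:analytic}
Let $(M^7,\varphi,X)$ be a compact Laplacian soliton. Then $M$ has a real analytic atlas in which $\varphi$ and $g$ are real analytic.
\end{lemma}

On a gradient soliton, Lemma~\ref{lem:basic}(i) is a Poisson equation for $f$ with analytic coefficients and analytic right-hand side. Hence $f$ is real analytic too.

\begin{lemma}[\L ojasiewicz \cite{Lojasiewicz:64}; Borel--Haefliger \cite{Borel-Haefliger:61}, Sullivan \cite{Sullivan:71}]\label{lem:triangulation}
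Let $M^n$ be a compact connected real analytic manifold, and let $C\neq M$ be the zero set of a real analytic function. Then the following hold.
\begin{itemize}
\item[(i)] There is a finite triangulation of $M$ whose open simplices are analytic submanifolds and in which $C$ is a subcomplex of dimension at most $n-1$.
\item[(ii)] The sum of the $(n-1)$-simplices of $C$ is a cycle with $\mathbb Z_2$ coefficients.
\end{itemize}
\end{lemma}

\section{A coercive identity}\label{sec:coercive}

On a gradient Laplacian soliton $(M^7,\varphi,f)$, we use from now on the notation
\begin{equation*}
V:=\nabla f,
\qquad
\sigma:=\tau-\iota_V\varphi,
\qquad
q:=3|V|^2-\frac12|\tau|^2 .
\end{equation*}
The soliton equation \eqref{eq:soliton} and the quadratic identity \eqref{eq:quadratic} become
\begin{equation}\label{eq:sigma}
\dd\sigma=\lambda\varphi,
\qquad
\sigma^2\wedge\varphi=2q\,\dd\mu_g .
\end{equation}
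We also define a smooth vector field $W$ on $M$ by
\begin{equation}\label{eq:W}
\iota_W\dd\mu_g=\frac16\sigma^3 .
\end{equation}

The function $q$ has no sign in general. It appears with opposite signs in the following two identities when $\lambda>0$.

\begin{lemma}\label{lem:two-identities}
Let $(M^7,\varphi,f)$ be a gradient Laplacian soliton. Then
\begin{align}
\dv W&=\lambda q,\label{eq:divW}\\
\dv(e^{-2f}V)&=-\frac13e^{-2f}(7\lambda+2q).\label{eq:divV}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:W} and \eqref{eq:sigma},
\begin{equation*}
(\dv W)\dd\mu_g=\frac12\sigma^2\wedge\dd\sigma=\frac\lambda2\sigma^2\wedge\varphi=\lambda q\,\dd\mu_g .
\end{equation*}
For any constant $a$, Lemma~\ref{lem:basic}(i) gives
\begin{equation*}
\dv(e^{-af}V)=\frac13e^{-af}\bigl(|\tau|^2-3a|V|^2-7\lambda\bigr).
\end{equation*}
For $a=2$, the quadratic expression $|\tau|^2-3a|V|^2$ equals $-2q$. This proves \eqref{eq:divV}.
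\end{proof}

\begin{proposition}\label{prop:coercive}
Let $(M^7,\varphi,f)$ be a gradient Laplacian soliton, and set $Y:=2W+3\lambda V$. Then
\begin{equation}\label{eq:coercive}
\dv(e^{-2f}Y)=-e^{-2f}\bigl(7\lambda^2+4\,Wf\bigr).
\end{equation}
In particular, if $M$ is compact and $\lambda>0$, then $f$ is not constant.
\end{proposition}

\begin{proof}
By \eqref{eq:divW}, we have $\dv(2e^{-2f}W)=e^{-2f}(2\lambda q-4Wf)$. Adding $3\lambda$ times \eqref{eq:divV} cancels $q$ and gives \eqref{eq:coercive}. If $f$ is constant and $\lambda>0$, the right-hand side is everywhere negative, which is impossible on a compact manifold.
\end{proof}

\section{Torsion transversality}\label{sec:torsion}

Identity \eqref{eq:coercive} has a sign where $Wf\geq0$. The aim of this section is to find a sign on the complementary region. We begin with the transversality of the torsion.

\begin{lemma}\label{lem:transverse}
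Let $(M^7,\varphi,X)$ be a Laplacian soliton. If $\dd X^\flat=0$, then $\iota_X\tau=0$. The converse holds when $M$ is compact.
\end{lemma}

\begin{proof}
Up to sign, $X^\flat\wedge\ast\tau$ is the Hodge dual of $\iota_X\tau$. By Lemma~\ref{lem:basic}(ii), it follows that $\iota_X\tau=0$ if and only if $\dd X^\flat$ takes values in $\Lambda^2_{14}$. This proves the first assertion. If $M$ is compact and $\dd X^\flat$ takes values in $\Lambda^2_{14}$, then
\begin{equation*}
\int_M|\dd X^\flat|^2\dd\mu_g=-\int_M\dd X^\flat\wedge\dd X^\flat\wedge\varphi=0
\end{equation*}
by Stokes' theorem.
\end{proof}

For a gradient soliton, we denote the critical and regular sets of the potential by
\begin{equation*}
C:=\{V=0\},
\qquad
\Mr:=M\setminus C .
\end{equation*}
Both are preserved by the flow of $V$. At a point of $\Mr$, Lemmas~\ref{lem:transverse} and~\ref{lem:normal-form} provide an adapted basis with $e_1=V/|V|$ that diagonalizes $\tau$. Since $\iota_V\varphi=|V|\omega$, in this basis
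\begin{equation}\label{eq:diagonal}
\begin{gathered}
\sigma=\sigma_1e^{23}+\sigma_2e^{45}+\sigma_3e^{67},\\
\sigma_1\leq\sigma_2\leq\sigma_3,
\qquad
\sigma_1+\sigma_2+\sigma_3=-3|V|<0 .
\end{gathered}
\end{equation}
In particular, $\sigma_1<0$. The numbers $\sigma_i$ will be used only pointwise and will never be differentiated.

\begin{lemma}\label{lem:G}
Let $(M^7,\varphi,f)$ be a gradient Laplacian soliton. On $\Mr$, the smooth function $G:=|V|^{-2}Wf$ satisfies
\begin{gather}
W=GV,
\qquad
G=\frac{\sigma_1\sigma_2\sigma_3}{|V|},
\qquad
q=\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3,\label{eq:G}\\
VG+G\dv V=\lambda q.\label{eq:transport}
\end{gather}
Moreover, the following hold at each point of $\Mr$.
\begin{itemize}
\item[(a)] If $\sigma_2\geq0$ and $\sigma_3>0$, then $q<0$.
\item[(b)] If $G<0$, then $q\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:diagonal}, we have $\frac16\sigma^3=\sigma_1\sigma_2\sigma_3\,e^{234567}$, so $W=\sigma_1\sigma_2\sigma_3\,e_1$. By \eqref{eq:SU3},
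\begin{equation*}
\sigma^2\wedge\varphi=\sigma^2\wedge e^1\wedge\omega
=2(\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3)\dd\mu_g .
\end{equation*}
Together with \eqref{eq:sigma}, these formulas prove \eqref{eq:G}. Equation \eqref{eq:transport} is then a restatement of \eqref{eq:divW}.

Under the hypotheses of (a), we have $\sigma_2+\sigma_3>0$ and $\sigma_1<-(\sigma_2+\sigma_3)$. Hence
\begin{equation*}
q=\sigma_1(\sigma_2+\sigma_3)+\sigma_2\sigma_3<-(\sigma_2+\sigma_3)^2+\sigma_2\sigma_3<0 .
\end{equation*}
If $G<0$, there are two cases. Either all three $\sigma_i$ are negative, and then $q>0$, or $\sigma_1<0<\sigma_2$, and then $q<0$ by (a). This proves (b).
\end{proof}

We now show that compactness rules out the semidefinite case of \eqref{eq:diagonal}.

\begin{proposition}\label{prop:indefinite}
Let $(M^7,\varphi,f)$ be a compact expanding gradient Laplacian soliton. Then $\sigma_3>0$ everywhere on $\Mr$. Consequently,
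\begin{equation}\label{eq:second-sign}
\dv W=\lambda q<0
\quad\text{on }\{x\in\Mr:G(x)\leq0\}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\Phi_t=\Phi^V_t$. For $x\in\Mr$, define smooth functions $j>0$ and $p$ on $\mathbb R$ by
\begin{equation*}
(\Phi_t^\ast\dd\mu_g)_x=j(t)(\dd\mu_g)_x,
\qquad
p(t):=j(t)\,G(\Phi_t(x)).
\end{equation*}
Since $j'(t)=j(t)(\dv V)(\Phi_t(x))$, equation \eqref{eq:transport} gives
\begin{equation}\label{eq:p'}
p'(t)=\lambda\,j(t)\,q(\Phi_t(x)).
\end{equation}

First, we claim that the open set
\begin{equation*}
Z:=\{x\in\Mr:G(x)<0,\ q(x)>0\}
\end{equation*}
is empty. Let $x\in Z$, and suppose that its backward trajectory leaves $Z$. Let $t_0$ be the largest negative time with $\Phi_{t_0}(x)\notin Z$. By \eqref{eq:p'}, we have $p'>0$ on $(t_0,0]$, so $p(t_0)<p(0)<0$. Thus $G<0$ at $\Phi_{t_0}(x)$. At the same point, $q\geq0$ by continuity, and $q\neq0$ by Lemma~\ref{lem:G}(b). Hence $\Phi_{t_0}(x)\in Z$, a contradiction.

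Therefore $Z$ is backward invariant under $V$. By \eqref{eq:divV}, $\dv(e^{-2f}V)<0$ on $Z$. Lemma~\ref{lem:Liouville} shows that $Z$ is null, and an open null set is empty.

Next, suppose that $\sigma_3\leq0$ at some $x\in\Mr$, and let $k$ be the number of the $\sigma_i$ that vanish there. Since $\sigma_1<0$, we have $k\leq2$. If $k=0$, then $x\in Z$ by \eqref{eq:G}, which is impossible. Thus $k\in\{1,2\}$.

As $\iota_V\sigma=0$, Cartan's formula and \eqref{eq:sigma} give $\Lie_V\sigma=\lambda\,\iota_V\varphi$. With $r:=|V|(x)$, we therefore have
\begin{equation*}
(\Phi_t^\ast\sigma)_x=\alpha_t+O(t^2),
\qquad
\alpha_t:=\sigma_x+\lambda rt\,\omega .
\end{equation*}
The form $\alpha_t$ is diagonal with coefficients $\sigma_i+\lambda rt$, so $\alpha_t^2=O(|t|^{k-1})$. On the other hand, pulling back the identity $\frac16\sigma^3=G\,\iota_V\dd\mu_g$ by $\Phi_t$ gives
\begin{equation*}
\frac16(\Phi_t^\ast\sigma)_x^3=r\,p(t)\,e^{234567}.
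\end{equation*}
Comparing the last two displays, we obtain
\begin{equation*}
p(t)=\frac1r\prod_{i=1}^3(\sigma_i+\lambda rt)+O(|t|^{k+1})
=-c\,(-t)^k+O(|t|^{k+1}).
\end{equation*}
Here $c=\lambda\sigma_1\sigma_2$ if $k=1$, and $c=-\lambda^2r\sigma_1$ if $k=2$. In both cases $c>0$. Since $p$ is smooth, it follows that $p(t)<0$ and $p'(t)>0$ for all negative $t$ close to zero. By \eqref{eq:p'}, this means that $\Phi_t(x)\in Z$, again a contradiction. Hence $\sigma_3>0$ on $\Mr$.

Finally, since $\sigma_1<0<\sigma_3$, the inequality $G\leq0$ implies $\sigma_2\geq0$. Now \eqref{eq:second-sign} follows from Lemma~\ref{lem:G}(a) and \eqref{eq:divW}.
\end{proof}

\begin{remark}
Compactness is needed in Proposition~\ref{prop:indefinite}. The flat structure on $\mathbb R^7$ is a gradient soliton with $f=-\lambda|x|^2/6$. It has $\sigma_1=\sigma_2=\sigma_3=-|V|$, so that $W=-|V|^2V$ and $q=3|V|^2$. This example also gives a direct check of the constants in Section~\ref{sec:coercive}.
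\end{remark}

\section{Recurrence to the critical set and the proof of Theorem~\ref{thm:main}}\label{sec:recurrence}

On $\Mr$, the trajectories of $W$ run along gradient lines of $f$. Unlike $V$, however, $W$ need not vanish on $C$, so its trajectories may reach the critical set in finite time and continue beyond it. Propositions~\ref{prop:coercive} and~\ref{prop:indefinite} imply that almost all of them do so repeatedly.

\begin{proposition}\label{prop:recurrence}
Let $(M^7,\varphi,f)$ be a compact expanding gradient Laplacian soliton. Then, for almost every $x\in M$, the set $\{t\geq0:\Phi^W_{-t}(x)\in C\}$ is unbounded.
\end{proposition}

\begin{proof}
Consider
\begin{equation*}
E:=\{x\in M:\Phi^W_{-t}(x)\in\Mr\text{ for all }t\geq0\}.
\end{equation*}
This is a countable intersection of open sets. The conclusion fails exactly on $\bigcup_{k\in\mathbb N}\Phi^W_k(E)$, so it suffices to show that $E$ is null. Write
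\begin{equation*}
E_-:=E\cap\{G\leq0\},
\qquad
E_+:=E\cap\{G>0\}.
\end{equation*}
The zeros of $G$ are fixed points of the flow of $W$. Hence the sign of $G$ is constant along the backward $W$-trajectory of any point of $E$, and both $E_-$ and $E_+$ are backward invariant under $W$. By \eqref{eq:second-sign} and Lemma~\ref{lem:Liouville}, $E_-$ is null.

To treat $E_+$, we show that it is also backward invariant under $Y=2W+3\lambda V$. Fix $x\in E_+$, and let
\begin{equation*}
c(s):=\Phi^V_{-s}(x)\in\Mr,\qquad s\geq0 .
\end{equation*}

First, $G(c(s))>0$ for all $s\geq0$. Indeed, at a first zero of $G\circ c$, its derivative would be nonpositive. But by \eqref{eq:transport} and \eqref{eq:second-sign}, that derivative equals $-VG=-\lambda q>0$.

Thus $W=GV$ and $Y=(2G+3\lambda)V$ are positive multiples of $V$ along $c$. It follows that
\begin{equation*}
c(s)=\Phi^W_{-a(s)}(x)=\Phi^Y_{-b(s)}(x),
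\end{equation*}
where
\begin{equation*}
a(s):=\int_0^s\frac{\dd u}{G(c(u))},
\qquad
b(s):=\int_0^s\frac{\dd u}{2G(c(u))+3\lambda}.
\end{equation*}

Next, $a(\infty)=\infty$. Otherwise $c(s)$ would converge to $\Phi^W_{-a(\infty)}(x)$ as $s\to\infty$. The limit of a convergent trajectory of $V$ is a zero of $V$, so this point would lie in $C$. That contradicts $x\in E$.

Finally, $b(\infty)=\infty$. Otherwise $c(s)$ would converge to $y:=\Phi^Y_{-b(\infty)}(x)$, and again $V(y)=0$. Since $Y(x)\neq0$, we have $Y(y)\neq0$, and therefore $W(y)\neq0$. Then $G=|W|/|V|\to\infty$ along $c$. The ratio of the integrands defining $a$ and $b$ thus tends to $2$, which gives $a(\infty)<\infty$. This contradicts the preceding paragraph.

The backward trajectories of $x$ under $W$ and under $Y$ therefore have the same image $c([0,\infty))$, which is contained in $E_+$. Hence $E_+$ is backward invariant under $Y$. On $E_+$ we have $Wf=G|V|^2>0$, so the coercive identity \eqref{eq:coercive} gives $\dv(e^{-2f}Y)<0$. By Lemma~\ref{lem:Liouville}, $E_+$ is null.
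\end{proof}

We now use real analyticity to select a trajectory in general position. On a compact expanding gradient soliton, $f$ is nonconstant by Proposition~\ref{prop:coercive}, and $C$ is the zero set of the analytic function $|V|^2$. Thus Lemma~\ref{lem:triangulation} applies to $C$.

\begin{lemma}\label{lem:trajectory}
Let $(M^7,\varphi,f)$ be a compact expanding gradient Laplacian soliton, triangulated as in Lemma~\ref{lem:triangulation}\textup{(i)}. Then there is a trajectory $\gamma:[0,\infty)\to M$ of $-W$ with the following properties.
\begin{itemize}
\item[(i)] The curve $\gamma$ meets $C$ only in open six-simplices, and it does so transversally.
\item[(ii)] The set $\gamma^{-1}(C)$ is closed, discrete, and infinite.
\item[(iii)] The derivative of $f\circ\gamma$ vanishes exactly on $\gamma^{-1}(C)$.
\end{itemize}
\end{lemma}

\begin{proof}
For each of the finitely many open simplices $S\subset C$, consider the smooth map
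\begin{equation*}
F_S:\mathbb R\times S\longrightarrow M,
\qquad
F_S(t,y):=\Phi^W_t(y).
\end{equation*}
Its differential at $(t,y)$ is surjective if and only if $\dim S=6$ and $W(y)\notin T_yS$. By Sard's theorem and Proposition~\ref{prop:recurrence}, there is a common regular value $x$ of these maps for which $\gamma(t):=\Phi^W_{-t}(x)$ meets $C$ at arbitrarily large times.

If $\gamma(t)=y\in S$, then $F_S(t,y)=x$. This proves (i). The open six-simplices are relatively open in $C$, so transversality makes the closed set $\gamma^{-1}(C)$ discrete. This proves (ii).

By (i) and (ii), $\gamma$ is not constant, so $W$ has no zero on it. At a point of $\gamma$ in $\Mr$, we therefore have $G\neq0$ and $Wf=G|V|^2\neq0$. At a point of $C$, we have $\dd f=0$. This proves (iii).
\end{proof}

The two theorems can now be deduced from the existence of this trajectory.

\begin{proof}[\bf Proof of Theorem~\ref{thm:critical}]
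By Lemma~\ref{lem:basic}, the soliton is expanding. Lemma~\ref{lem:trajectory} gives an open six-simplex $S\subset C$ on which $W$ does not vanish identically. On $C$ we have $\sigma=\tau$. By \eqref{eq:W}, $\tau^3$ is therefore nowhere zero on the nonempty open subset $S\cap\{W\neq0\}$ of $S$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}, $\lambda\geq0$. If $\lambda=0$, the same lemma shows that $\tau=0$ and that $f$ is harmonic, hence constant. We therefore suppose that $\lambda>0$, and we construct a connected cover of degree at most two with positive first Betti number.

\medskip\noindent\emph{Step 1: the cover.}
Triangulate $M$ as in Lemma~\ref{lem:triangulation}, and let $N$ be the mod $2$ cycle formed by the six-simplices of $C$. Its Poincar\'e dual in $H^1(M;\mathbb Z_2)$ is a homomorphism $\pi_1(M)\to\mathbb Z_2$. Let $\widehat M$ be the connected cover associated with its kernel, which has degree one or two. The full preimage of $N$ is dual to the pullback of this class, so it is null-homologous.

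The soliton and the triangulation lift to $\widehat M$. Replacing $M$ by $\widehat M$, we may thus assume that $N=\partial B$ for a mod $2$ sum $B$ of seven-simplices. It remains to prove that $b_1(M)>0$.

Set $\varepsilon=-1$ on the open seven-simplices that occur in $B$, and $\varepsilon=1$ on the others. Two seven-simplices with a common six-dimensional face receive opposite signs exactly when that face lies in $C$. Removing the five-skeleton does not disconnect any connected open subset of $M$. Hence $\varepsilon$ extends to a locally constant function
\begin{equation*}
\varepsilon:\Mr\longrightarrow\{-1,1\}
\end{equation*}
which changes sign across each open six-simplex of $C$.

\medskip\noindent\emph{Step 2: regular level sets.}
The function $f$ is constant on each open simplex of $C$, so it has finitely many critical values. Choose one regular value between each pair of consecutive critical values, and let $A$ be the resulting finite set. Then $f^{-1}(A)$ has finitely many components. Each is a compact cooriented hypersurface contained in $\Mr$, and $\varepsilon$ is constant on it.

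Let $\gamma$ be the trajectory given by Lemma~\ref{lem:trajectory}. Call $t$ a {\em critical time} if $\gamma(t)\in C$, and a {\em crossing time} if $f(\gamma(t))\in A$. By Lemma~\ref{lem:trajectory}(iii), $\gamma$ is transverse to $f^{-1}(A)$, so the crossing times form a closed discrete set.

Between two consecutive critical times, $f\circ\gamma$ is strictly monotone. It therefore passes from one critical value to a different one, and so takes a value in $A$. Thus there is a crossing time between any two critical times. In particular, the crossing times form an infinite sequence $t_1<t_2<\cdots$. Let $\Sigma_i$ be the component of $f^{-1}(A)$ that contains $\gamma(t_i)$.

We claim that
\begin{equation}\label{eq:no-return}
\Sigma_i\neq\Sigma_{i+1}\quad\text{for all }i.
\end{equation}
Suppose that $\Sigma_i=\Sigma_{i+1}$. Then $f(\gamma(t_i))=f(\gamma(t_{i+1}))$. By Rolle's theorem and Lemma~\ref{lem:trajectory}(iii), the interval $(t_i,t_{i+1})$ contains a critical time. It contains only one, because it contains no crossing time. At that time, $\gamma$ passes transversally through an open six-simplex of $C$. Hence
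\begin{equation*}
\varepsilon(\gamma(t_{i+1}))=-\varepsilon(\gamma(t_i)).
\end{equation*}
This is impossible, since $\varepsilon$ is constant on $\Sigma_i$. The claim follows.

\medskip\noindent\emph{Step 3: a homology class of infinite order.}
As there are only finitely many components, we can choose $i<k$ with $\Sigma_i=\Sigma_k$ and with $k-i$ as small as possible. By \eqref{eq:no-return}, $k\geq i+2$. By minimality, the components $\Sigma_i,\ldots,\Sigma_{k-1}$ are distinct.

Close the arc $\gamma|_{[t_i,t_k]}$ by a path in the connected hypersurface $\Sigma_i$. The resulting loop meets the compact cooriented hypersurface $\Sigma_{i+1}$ exactly once, and transversally. Intersection with $\Sigma_{i+1}$ therefore defines a surjective homomorphism $H_1(M;\mathbb Z)\to\mathbb Z$.

The cover constructed in Step~1 thus has positive first Betti number, contrary to the hypothesis. Hence $\lambda=0$, and the theorem follows.
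\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:transverse}]
By Lemma~\ref{lem:transverse}, the form $X^\flat$ is closed. Since $b_1(M)=0$, it is exact, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
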